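\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{The IVP for a nonlocal perturbation of the Benjamin-Ono equation at and below the critical Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamin-Ono equation perturbed by $\mu(\mathcal Hu_x+\mathcal Hu_{xxx})$ is known to be globally well-posed in $H^s(\R)$ for $s>-3/2$. We settle the endpoint and find the exact threshold in the scale $E^\sigma$ given by the Fourier weights $\langle\xi\rangle^{-3/2}\log^\sigma(e+|\xi|)$. The problem is globally well-posed in $E^\sigma$ if and only if $\sigma\ge1/2$. For $0<\sigma<1/2$, a generic datum has no local solution in $E^\sigma$, while a dense set of data have infinitely many. In $H^s(\R)$ with $s\le-3/2$, every datum has infinitely many global solutions which are smooth for positive times. These solutions come arbitrarily close to any prescribed profile in an arbitrarily short time.
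\end{abstract}

\section{Introduction and main results}

This paper concerns real valued solutions of the initial value problem (IVP)
\begin{equation}\label{npbo}
\left\{
\begin{aligned}
u_t+uu_x+\mathcal Hu_{xx}+\mu(\mathcal Hu_x+\mathcal Hu_{xxx})&=0,\qquad t>0,\ x\in\R,\\
u(0)&=\phi.
\end{aligned}
\right.
\end{equation}
Here $\mu>0$ is fixed and $\widehat{\mathcal Hf}(\xi)=i\,\mathrm{sgn}(\xi)\widehat f(\xi)$. This nonlocal perturbation of the Benjamin-Ono equation (npBO) amplifies long waves and damps short ones, and it arises in models of fluids and plasmas. Its low regularity theory is due to Fonseca, Pastr\'an and Rodr\'iguez-Blanco.

\begin{teor}[See \cite{FPR}]\label{known}
For $s>-3/2$ the IVP \eqref{npbo} is globally well-posed (GWP) in $H^s(\R)$. The solutions belong to $C((0,\infty);H^\infty(\R))$ and depend smoothly on the data. For $s=0$ the solution of the associated integral equation is unique in $C([0,T];L^2(\R))$. For $s<-3/2$ there is no flow map of class $C^2$ at the origin of $H^s(\R)$.
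\end{teor}

Pastr\'an and Ria\~no \cite{PRi} later treated general orders of growth and dissipation, as well as the periodic problem. For npBO they obtained the same ranges of $s$. These works do not cover the scaling index $s=-3/2$. For $s<-3/2$ they do not decide whether solutions exist, are unique, or depend continuously on the data. Our aim is to answer these questions and to find the exact point at which well-posedness is lost.

For $\sigma\ge0$ let $E^\sigma$ be the space of real tempered distributions with
\[
\|\phi\|_{E^\sigma}^2=\frac1{2\pi}\int\omega_\sigma(\xi)^2|\widehat\phi(\xi)|^2\,d\xi<\infty,
\qquad \omega_\sigma(\xi)=\langle\xi\rangle^{-3/2}\log^\sigma(e+|\xi|).
\]
Thus $E^0=H^{-3/2}$, and each $E^\sigma$ strictly contains $\bigcup_{s>-3/2}H^s$. Let $X$ be one of the spaces $H^s$ or $E^\sigma$. A \emph{solution in $X$} on $[0,T]$ is a function
\[
u\in C([0,T];X)\cap C((0,T];L^2),\qquad u(0)=\phi,
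\]
which satisfies the equation in the sense of distributions for $0<t<T$, with $uu_x=\frac12\partial_x(u^2)$. No bound on $\|u(t)\|_{L^2}$ is imposed as $t\to0$. A solution is \emph{global} if it is a solution on every $[0,T]$.

Our first result enlarges the class of data in Theorem \ref{known}.

\begin{teor}[GWP]\label{gwp}
Let $\sigma\ge1/2$ and $\phi\in E^\sigma$. Then \eqref{npbo} has a global solution $u(t)=\Phi_t\phi$ in $E^\sigma$, and $u\in C((0,\infty);H^\infty)$. For every $T>0$, it is the only solution in $E^{1/2}$ on $[0,T]$, it belongs to $L^2((0,T)\times\R)$, and the map $\phi\mapsto u$ is smooth from $E^\sigma$ to $C([0,T];E^\sigma)$.
\end{teor}

At the endpoint $H^{-3/2}$ and below it, global solutions still exist for all data, but they are far from unique.

\begin{teor}[Existence without uniqueness]\label{wild}
Assume one of the following:
\begin{description}
\item[(a)] $X=H^s$ with $s\le-3/2$, and $\phi\in X$ is arbitrary;
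\item[(b)] $X=E^\sigma$ with $0\le\sigma<1/2$, and $\phi\in H^{s}$ for some $s>-3/2$.
\end{description}
Then for every $\psi\in E^{1/2}$ there are global solutions $u_n\in C((0,\infty);H^\infty)$ in $X$, all with $u_n(0)=\phi$, and positive times $t_n\to0$ such that, in $E^{1/2}$,
\[
u_n(t_n)\to\psi\qquad\text{and}\qquad u_n(t)\to\Phi_t\psi\quad\text{for every }t>0 .
\]
In particular, \eqref{npbo} has infinitely many solutions in $X$ on every interval $[0,T]$. In case (b) the $u_n$ can be taken in $L^2((0,1)\times\R)$.
\end{teor}

\begin{corol}\label{disc}
Let $X=H^s$ with $s\le-3/2$, or $X=E^\sigma$ with $0\le\sigma<1/2$. Given $\phi\in X$ and $\psi\in E^{1/2}$, there are $\phi_n\in H^\infty$ and positive $\tau_n\to0$ such that $\phi_n\to\phi$ in $X$ and $\Phi_{\tau_n}\phi_n\to\psi$ in $E^{1/2}$. Consequently, norm inflation from $X$ to any $H^r$, $r\in\R$, occurs at every point of $X$. Moreover, for each $t>0$ the map $\Phi_t:(H^\infty,\|\cdot\|_X)\to\mathcal D'(\R)$ has a limit at no point of $X$.
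\end{corol}

Between $H^{-3/2}$ and $E^{1/2}$ existence itself fails. Note that a distributional solution $u\in L^2((0,T)\times\R)$ has $u_t\in L^1((0,T);H^{-3})$, so its initial value is well defined.

\begin{teor}[Nonexistence]\label{nonex}
Let $0\le\sigma<1/2$. There is a dense $G_\delta$ set $\mathcal N\subset E^\sigma$ such that, for all $\phi\in\mathcal N$ and $T>0$:
\begin{description}
\item[(i)] \eqref{npbo} has no distributional solution in $L^2((0,T)\times\R)$;
\item[(ii)] if $\sigma>0$, then \eqref{npbo} has no solution in $E^\sigma$ on $[0,T]$.
\end{description}
\end{teor}

\begin{rem}
The closest results that we know concern the heat equation $u_t-\Delta u=|u|^{2/N}u$ in $L^1(\R^N)$. Miyamoto \cite{M} found a sharp logarithmic condition for existence. Torebek \cite{T} proved nonuniqueness by means of a Gaussian with logarithmically modulated amplitude, and he placed finitely many such cores on a bounded datum. Our building block is the dipole analogue of that solution. As in \cite{T}, the amplitude equation is solved backwards from a terminal time and the remainder forwards from $t=0$. For npBO the amplitude equation reflects the identity $\frac{d}{dt}\int xu=\frac12\int u^2$, which is used in \cite{FPR} for unique continuation.

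There are two main new points. The first is a construction with estimates that remain valid as the number of cores tends to infinity (Proposition \ref{key}); this is what reaches arbitrary data and arbitrary profiles. The second is that any positive power of the logarithm forces square integrability up to $t=0$ (Proposition \ref{square}).
\end{rem}

\begin{rem}
Time-weighted spaces were used for Burgers' equation by Dix \cite{D}, who also proved nonuniqueness strictly below the scaling index. For the Navier-Stokes equations, nonuniqueness in critical spaces is proved in \cite{CP,F}. The idea of producing a prescribed low frequency profile from the square of a high frequency one, and of iterating this towards the initial time, appears in the inverse cascades of \cite{CP,CDP,CH}. The proof of Theorem \ref{nonex}(i) is a variant of the test function method \cite{BP}, with an inequality in the scale parameter as in \cite{IS}. From all the works quoted, our proofs use only the case $s=0$ of Theorem \ref{known}.
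\end{rem}

\begin{rem}
For the related equation $u_t+u_{xxx}+|D|^pu+uu_x=0$, Theorem 1.1 of \cite{CGS} asserts that the solution map is analytic from $H^{-p/2}$ to $C([0,T];H^{-p/2})$ for all $p\ge2$. The case $p=3$ would suggest the opposite of Corollary \ref{disc}, but it cannot hold as stated. Indeed, the data $\widehat{\phi_N}=N\mathbf 1_{\{N\le|\xi|\le2N\}}$ are bounded in $H^{-3/2}$. At time $\delta N^{-3}$, with $\delta$ small and fixed, all exponential factors in the quadratic Picard term are close to $1$. The Fourier transform of that term therefore has modulus at least $c\delta|\xi|$ for $|\xi|\le N/2$, and its $H^{-3/2}$ norm is at least $c\delta(\log N)^{1/2}$.
\end{rem}

\subsection{Definitions and Notations}

We use $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The norm $\|\cdot\|_s$ of $H^s$ is normalized so that $\|\cdot\|_{-3/2}=\|\cdot\|_{E^0}$. The notation $A\lesssim B$ stands for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may always depend on $\mu$ and $\sigma$. For $0<t\le1$ we put
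\[
\ell(t)=\log(e/t),\qquad
[u]_t=\|u\|_{L^2((0,t)\times\R)}+\sup_{0<\tau\le t}\tau^{1/2}\|u(\tau)\|.
\]
The linear semigroup $S(t)$ is the Fourier multiplier $e^{tb(\xi)}$, where $b(\xi)=i\xi|\xi|+\mu(|\xi|-|\xi|^3)$. Let $G(t)$ be the real convolution kernel of $-\frac12\partial_xS(t)$, so that $\widehat G(t,\xi)=-\frac i2\xi e^{tb(\xi)}$. The integral form of \eqref{npbo} is
\begin{equation}\label{inteq}
u(t)=S(t)\phi+B(u,u)(t),\qquad B(u,v)(t)=\int_0^tG(t-\tau)*(uv)(\tau)\,d\tau.
\end{equation}
Until Theorem \ref{gwp} is proved, $\Phi_t$ denotes the flow on $L^2$ given by Theorem \ref{known}. A solution in $X$ lies in $C^1((0,T];H^{-3})$, so it satisfies Duhamel's formula from any positive time. Hence
\begin{equation}\label{restart}
u(t)=\Phi_{t-t'}u(t'),\qquad 0<t'\le t\le T.
\end{equation}
In particular, every solution is smooth for $t>0$ and extends to a global one.

\section{Preliminary estimates}

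For $t,t'\in[0,1]$, $\xi\ne0$ and $j=0,1,2$ we have
\begin{equation}\label{symb}
\begin{gathered}
|b^{(j)}(\xi)|\lesssim\langle\xi\rangle^{3-j},\qquad
e^{-\mu t|\xi|^3}\le|e^{tb(\xi)}|\lesssim e^{-ct\langle\xi\rangle^3},\\
|e^{tb(\xi)}-e^{t'b(\xi)}|\lesssim|t-t'|\langle\xi\rangle^3 .
\end{gathered}
\end{equation}

\begin{lema}\label{kernel}
For $0<t\le1$ one has $|G(t,x)|\lesssim(t^{2/3}+x^2)^{-1}$ and
\[
\|G(t)\|\sim t^{-1/2},\quad \|xG(t)\|\lesssim t^{-1/6},\quad
\|\partial_xG(t)\|\lesssim t^{-5/6},\quad \|\partial_tG(t)\|\lesssim t^{-3/2}.
\]
\end{lema}

\begin{proof}
The function $\partial_\xi(\xi e^{tb})=(1+t\xi b')e^{tb}$ is continuous at $\xi=0$. Away from $0$ its derivative is bounded by $C(t\langle\xi\rangle^2+t^2\langle\xi\rangle^5)e^{-ct\langle\xi\rangle^3}$. Thus $\|\partial_\xi^2\widehat G(t)\|_{L^1}\lesssim1$. Since also $\|\widehat G(t)\|_{L^1}\lesssim t^{-2/3}$, the pointwise bound follows, and it gives the bound for $xG$. The other estimates follow from \eqref{symb} and Plancherel's theorem.
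\end{proof}

\begin{lema}\label{split}
Let $\sigma\ge0$, $0<t\le1$ and $f\in L^2$. Then
\begin{equation}\label{split1}
\|f\|_{E^\sigma}\lesssim\ell(t)^\sigma\Bigl[\Bigl(\int_{|\xi|\le t^{-1/3}}\langle\xi\rangle^{-3}|\widehat f|^2\,d\xi\Bigr)^{1/2}+t^{1/2}\|f\|\Bigr].
\end{equation}
In particular, if $|\widehat f(\xi)|\le A|\xi|$ and $\|f\|\le At^{-1/2}$, then $\|f\|_{E^\sigma}\lesssim A\,\ell(t)^{\sigma+1/2}$.
\end{lema}

\begin{proof}
For $|\xi|\le t^{-1/3}$ we have $\log(e+|\xi|)\lesssim\ell(t)$. For $|\xi|>t^{-1/3}$ we have $\omega_\sigma(\xi)\lesssim t^{1/2}\ell(t)^\sigma$.
\end{proof}

\begin{lema}\label{linear}
Let $\sigma\ge0$ and $\phi\in E^\sigma$. Then $\ell(t)^\sigma[S(\cdot)\phi]_t\lesssim\|\phi\|_{E^\sigma}$ for $0<t\le1$, and the left side tends to $0$ as $t\to0$.
\end{lema}

\begin{proof}
By \eqref{symb}, $[S(\cdot)\phi]_t^2\lesssim\int\min\{t,\langle\xi\rangle^{-3}\}|\widehat\phi|^2d\xi$. The function $\ell$ decreases, and $t\ell(t)^{2\sigma}\lesssim t'\ell(t')^{2\sigma}$ for $t\le t'\le1$. Comparing $t$ with $\langle\xi\rangle^{-3}$, we get $\ell(t)^{2\sigma}\min\{t,\langle\xi\rangle^{-3}\}\lesssim\omega_\sigma(\xi)^2$. This proves the bound. The limit follows by dominated convergence.
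\end{proof}

\begin{lema}\label{bilinear}
Let $T\le1$ and let $u,v\in C((0,T];L^2)$ satisfy $[u]_T,[v]_T<\infty$. Then $B(u,v)\in C((0,T];L^2)$ and, for $\sigma\ge0$ and $0<t\le T$,
\begin{align}
\|B(u,v)(t)\|&\lesssim t^{-1/2}[u]_t[v]_t,\label{bil1}\\
\|B(u,v)(t)\|_{E^\sigma}&\lesssim\ell(t)^{\sigma+1/2}[u]_t[v]_t.\label{bil2}
\end{align}
\end{lema}

\begin{proof}
By Young's inequality,
\[
\|B(u,v)(t)\|\lesssim\int_0^t(t-\tau)^{-1/2}\|u(\tau)\|\,\|v(\tau)\|\,d\tau .
\]
We use the space-time norms on $(0,t/2)$ and the weighted suprema on $(t/2,t)$ to obtain \eqref{bil1}. The Fourier transform of $B(u,v)(t)$ is bounded by $C|\xi|[u]_t[v]_t$, so Lemma \ref{split} gives \eqref{bil2}.

For $t\ge\delta>0$, the integral over $(0,\delta)$ equals $S(t-\delta)B(u,v)(\delta)$, which is continuous in $L^2$. The integral over $(\delta,t)$ is continuous because $G\in L^1((0,1);L^2)$ and $uv\in C([\delta,T];L^1)$.
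\end{proof}

\section{Theory in $E^\sigma$ for $\sigma\ge1/2$}

\subsection{LWP in $E^\sigma$}

For $T\le1$ let $Y_T$ be the Banach space of all $u\in C((0,T];L^2)$ with
\[
\|u\|_{Y_T}=\sup_{0<t\le T}\ell(t)^\sigma[u]_t<\infty .
\]
We have $\int_0^t\tau^{-1}\ell(\tau)^{-4\sigma}d\tau\lesssim\ell(t)^{1-4\sigma}$. Hence \eqref{bil1} gives
\[
[B(u,v)]_t\lesssim\ell(t)^{1/2-2\sigma}\|u\|_{Y_T}\|v\|_{Y_T}.
\]
The condition $\sigma\ge1/2$ means exactly that $1/2-2\sigma\le-\sigma$. Together with \eqref{bil2}, this yields
\begin{equation}\label{bilY}
\|B(u,v)\|_{Y_T}+\sup_{0<t\le T}\|B(u,v)(t)\|_{E^\sigma}\le C_1\|u\|_{Y_T}\|v\|_{Y_T},
\end{equation}
with $C_1$ independent of $T$.

\begin{prop}\label{lwp}
Let $\sigma\ge1/2$ and $\phi_0\in E^\sigma$. There are $T>0$, an open ball $U\subset E^\sigma$ centered at $\phi_0$, and a smooth map $\phi\mapsto u$ from $U$ to $Y_T\cap C([0,T];E^\sigma)$ such that $u$ solves \eqref{inteq}. If $\phi\in U\cap L^2$, then $u(t)=\Phi_t\phi$.
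\end{prop}

\begin{proof}
By Lemma \ref{linear} we can choose $T$ and $U$ so that $\|S(\cdot)\phi\|_{Y_T}<1/(8C_1)$ for $\phi\in U$. By \eqref{bilY}, the right side of \eqref{inteq} maps the closed ball of radius $1/(4C_1)$ in $Y_T$ into itself, with Lipschitz constant $1/2$. Its fixed point $u\in Y_T$ depends smoothly on $\phi$, by the implicit function theorem.

Applying \eqref{bilY} on $(0,t]$ gives $\|u\|_{Y_t}\le2\|S(\cdot)\phi\|_{Y_t}$, which tends to $0$ as $t\to0$. Hence $B(u,u)(t)\to0$ in $E^\sigma$, and $u\in C([0,T];E^\sigma)$. Smooth dependence in this space follows from \eqref{inteq} and \eqref{bilY}.

If $\phi\in L^2$, then $\|\Phi_{(\cdot)}\phi\|_{Y_t}\to0$ as $t\to0$. So $\Phi_t\phi$ agrees with the fixed point for small times, and then on $[0,T]$ by \eqref{restart}.
\end{proof}

\subsection{GWP in $E^\sigma$}

\begin{proof}[Proof of Theorem \ref{gwp}]
We extend the solution of Proposition \ref{lwp} by $u(t)=\Phi_{t-T}u(T)$. The map $\phi\mapsto u(T)\in L^2$ is smooth on $U$. Theorem \ref{known} therefore gives global existence, regularity and smooth dependence.

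For uniqueness, let $v$ be any solution in $E^{1/2}$ with datum $\phi$. Apply Proposition \ref{lwp} with $\sigma=1/2$ and $\phi_0=\phi$. For small $\epsilon>0$ we have $v(\epsilon)\in U\cap L^2$. By \eqref{restart}, $v(\epsilon+\cdot)$ is the solution which the proposition assigns to $v(\epsilon)$, on an interval independent of $\epsilon$. Letting $\epsilon\to0$, we see that on this interval $v$ is the solution assigned to $\phi$. Hence any two solutions agree near $t=0$, and by \eqref{restart} they agree everywhere.
\end{proof}

It follows that $\Phi_t$ is a semigroup on $E^{1/2}$ and that $(t,\phi)\mapsto\Phi_t\phi$ is jointly continuous.

\section{Proof of Theorem \ref{wild}}

Let $\mathcal F$ be the set of nonnegative functions in $C_c^\infty(\R)$ which are not identically zero.

\begin{lema}\label{dense}
The set $\{F':F\in\mathcal F\}$ is dense in $L^2$. Hence it is dense in every $E^\sigma$ and in every $H^s$ with $s\le0$.
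\end{lema}

\begin{proof}
The derivatives of functions $f\in C_c^\infty$ are dense in $L^2$. Given $f$, choose $\chi\in\mathcal F$ with $\chi>\|f\|_{L^\infty}$ on $[-1,1]$. For large $R$ the function $F=f+\chi(\cdot/R)$ lies in $\mathcal F$, and $\|F'-f'\|=R^{-1/2}\|\chi'\|$.
\end{proof}

\subsection{Solutions with many dipoles}

We construct solutions in which $n$ dipoles, of final strength of order $1/n$, grow out of nothing. Together they add $-\frac12F'$ to the datum.

\begin{prop}\label{key}
Let $\phi\in H^s$ with $s>-3/2$, let $F\in\mathcal F$, and put $t_n=\exp(-\log^2n)$. For all large $n$ there is a solution $u_n\in C((0,t_n];L^2)\cap L^2((0,t_n)\times\R)$ of \eqref{inteq} which belongs to $C([0,t_n];E^\sigma)$ for every $0\le\sigma<1/2$. Moreover,
\begin{gather}
u_n(t_n)\to\phi-\tfrac12F'\quad\text{in }E^{1/2},\label{key1}\\
\limsup_{n\to\infty}\ \sup_{0\le t\le t_n}\|u_n(t)-\phi\|_{-3/2}\le C_0\|F\|_{L^1}^{1/2}+\tfrac12\|F'\|_{-3/2},\label{key2}
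\end{gather}
where $C_0$ depends only on $\mu$.
\end{prop}

\begin{proof}
Throughout, $n$ is large and $0<t\le t_n$. Implicit constants may depend on $\phi$ and $F$, but not on $n$ or $t$. There are five steps.

\medskip\noindent
1. \emph{The profiles.} Put
\[
\lambda=n/\|F\|_{L^1}\sim n,\qquad d=(\lambda\|F\|_{L^\infty})^{-1}\sim1/n .
\]
Choose $x_1<\dots<x_n$ with $\int_{-\infty}^{x_j}F=(j-\frac12)/\lambda$. Then $x_{j+1}-x_j\ge d$, so the intervals $I_j=\{|x-x_j|<d/2\}$ are disjoint. The function $h(x)=\lambda^{-1}\#\{j:x_j\le x\}-\int_{-\infty}^xF$ is bounded by $1/\lambda$ and is supported in a fixed interval. Thus
\begin{equation}\label{quant}
\lambda^{-1}\sum_j\delta_{x_j}=F+h',\qquad\|h\|\lesssim1/n.
\end{equation}
Let $G_j(t,x)=G(t,x-x_j)$ and $g_j=G_j\mathbf 1_{I_j}$. By Lemma \ref{kernel},
\begin{equation}\label{tail}
\|G_j(t)-g_j(t)\|\lesssim nt^{-1/6}.
\end{equation}
The function $q(t)=\|g_j(t)\|^2$ does not depend on $j$. Since $nt_n^{1/3}\to0$, it satisfies $c/t\le q(t)\le C/t$ for large $n$, with constants depending only on $\mu$. Define the decreasing function
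\[
L(t)=\lambda+\int_t^{t_n}q(\tau)\,d\tau .
\]
As $\lambda\ge\ell(t_n)=1+\log^2n$, we have
\begin{equation}\label{L1}
L(t)\ge\lambda,\qquad L(t)\ge c_\mu\ell(t),\qquad L(t)\lesssim n+\ell(t),
\end{equation}
where $c_\mu>0$ depends only on $\mu$. By the last bound and the choice of $t_n$,
\begin{equation}\label{L2}
t^\eta L(t)^p\lesssim1\qquad\text{for any fixed }\eta,p>0.
\end{equation}
Since $-L'(\tau)\sim1/\tau$, we also have
\begin{equation}\label{L3}
\int_0^tL^{-p}\frac{d\tau}\tau\lesssim L(t)^{1-p}\quad(p>1),\qquad
\int_t^{t_n}L^{-p}\frac{d\tau}\tau\lesssim L(t)^{1-p}\quad(p<1).
\end{equation}

\medskip\noindent
2. \emph{The system.} We look for a solution of the form
\[
u=\sum_ja_jg_j+w,\qquad a_j(t)=\frac1{L(t)}+\alpha_j(t).
\]
The pair $(\alpha,w)$ is taken in the closed unit ball of the Banach space $Z$ of continuous functions $(0,t_n]\to\R^n\times L^2$ with finite norm
\[
\|(\alpha,w)\|_Z=\sup_{t}\max\Bigl\{L(t)^{5/4}\max_j|\alpha_j(t)|,\ t^{1/2}L(t)^{4/3}\|w(t)\|\Bigr\}.
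\]
In this ball $|a_j|\le2/L$, and $[w]_t\lesssim L(t)^{-5/6}$ by \eqref{L3}. The $g_j$ have disjoint supports, so
\[
u^2=\sum_jf_j+w^2,\qquad f_j=a_j^2g_j^2+2a_jg_jw .
\]
Lemma \ref{kernel} and the Cauchy-Schwarz inequality give
\begin{equation}\label{fj}
\int\bigl(1+\tau^{-1/3}|y-x_j|\bigr)|f_j(\tau,y)|\,dy\lesssim\tau^{-1}L(\tau)^{-2}.
\end{equation}
Set
\[
R_j(t)=\int_0^t\!\!\int\Delta_j\,f_j(\tau,y)\,dy\,d\tau,\qquad
\Delta_j=G(t-\tau,\cdot-y)-G(t,\cdot-x_j).
\]
We define $\Gamma(\alpha,w)=(\tilde\alpha,\tilde w)$ by
\begin{align}
\tilde\alpha_j(t)&=-L(t)^{-2}\int_t^{t_n}L^2\bigl(q\alpha_j^2+2a_j(g_j,w)\bigr)\,d\tau,\label{ga}\\
\tilde w(t)&=S(t)\phi+\sum_ja_j(G_j-g_j)+\sum_jR_j+B(w,w).\label{gw}
\end{align}

Suppose that $(\alpha,w)$ is a fixed point. Differentiating \eqref{ga} and using $L'=-q$, we get $\alpha_j'=2q\alpha_j/L+q\alpha_j^2+2a_j(g_j,w)$. Since $(1/L)'=q/L^2$, this says that
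\[
a_j'=qa_j^2+2a_j(g_j,w)=\int f_j\,dy .
\]
Also $a_j(t)\to0$ as $t\to0$. Hence $a_jG_j+R_j=\int_0^tG(t-\tau)*f_j(\tau)\,d\tau$, and \eqref{gw} becomes
\begin{equation}\label{repr}
u=S(t)\phi+\sum_ja_jG_j+\sum_jR_j+B(w,w)=S(t)\phi+B(u,u).
\end{equation}
So a fixed point of $\Gamma$ yields a solution of \eqref{inteq}.

\medskip\noindent
3. \emph{The remainders.} For $\tau\le t/2$, Lemma \ref{kernel} gives
\[
\|\Delta_j\|\lesssim\tau t^{-3/2}+|y-x_j|t^{-5/6}\le t^{-5/6}(\tau^{1/3}+|y-x_j|).
\]
For $\tau>t/2$ we use $\|\Delta_j\|\lesssim(t-\tau)^{-1/2}$. By \eqref{fj} and $L(\tau)\ge L(t)$,
\begin{equation}\label{R1}
\|R_j(t)\|\lesssim t^{-1/2}L(t)^{-2}.
\end{equation}
Next, $\|(x-x_j)\Delta_j\|\lesssim(t-\tau)^{-1/2}(t^{1/3}+|y-x_j|)$. By \eqref{fj} and \eqref{L3},
\[
\|(x-x_j)R_j(t)\|\lesssim t^{1/3}\int_0^t(t-\tau)^{-1/2}\tau^{-1}L^{-2}\,d\tau\lesssim t^{-1/6}.
\]
We split each $R_j$ into its parts inside and outside $I_j$. The inner parts are mutually orthogonal. Using $n\lesssim L$ and \eqref{L2}, we obtain
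\begin{equation}\label{R2}
\begin{aligned}
\Bigl\|\sum_jR_j\Bigr\|&\le\Bigl(\sum_j\|R_j\|^2\Bigr)^{1/2}+\frac2d\sum_j\|(x-x_j)R_j\|\\
&\lesssim n^{1/2}t^{-1/2}L^{-2}+n^2t^{-1/6}\lesssim t^{-1/2}L^{-3/2}.
\end{aligned}
\end{equation}
Finally, for $|\xi|\le t^{-1/3}$, \eqref{symb} gives
\[
|\widehat{\Delta_j}(\xi)|\lesssim|\xi|\bigl(|\xi||y-x_j|+\tau\langle\xi\rangle^3\bigr)\lesssim\langle\xi\rangle^2(|y-x_j|+\tau^{1/3}).
\]
Thus $|\widehat{R_j}(t,\xi)|\lesssim\langle\xi\rangle^2t^{1/3}L(t)^{-2}$ in this range. From \eqref{split1}, \eqref{R1} and \eqref{L1} we conclude that
\begin{equation}\label{R3}
\sum_j\|R_j(t)\|_{E^{1/2}}\lesssim n\,\ell(t)^{1/2}L(t)^{-2}\lesssim n^{-1/2}.
\end{equation}

\medskip\noindent
4. \emph{Contraction.} Since $s>-3/2$, we have $\|S(t)\phi\|\lesssim t^{-1/2+\eta}$ for some $\eta>0$. By \eqref{tail}, the second term in \eqref{gw} has norm $O(n^2t^{-1/6})$. By \eqref{bil1}, $\|B(w,w)(t)\|\lesssim t^{-1/2}L^{-5/3}$. Together with \eqref{L2} and \eqref{R2}, these bounds give
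\[
\|\tilde w(t)\|\lesssim t^{-1/2}L(t)^{-3/2}.
\]
The integrand in \eqref{ga} is bounded by $C\tau^{-1}(L^{-1/2}+L^{-1/3})$. By \eqref{L3},
\[
|\tilde\alpha_j(t)|\lesssim L(t)^{-4/3}.
\]
Both functions are continuous in $t$; for $\tilde w$ this follows from Lemma \ref{bilinear}. Therefore $\|\Gamma(\alpha,w)\|_Z\lesssim\lambda^{-1/12}$.

Now take two points of the unit ball at distance $\delta$. The corresponding $a_j$ differ by at most $\delta L^{-5/4}$. The difference of the $f_j$ satisfies \eqref{fj} with an extra factor $\delta$. The same factor appears in the bounds for the differences of $B(w,w)$ and of the integrands in \eqref{ga}. The term $S(t)\phi$ cancels, and $R_j$ is linear in $f_j$. So the same estimates show that $\Gamma$ has Lipschitz constant $O(\lambda^{-1/12})$. For large $n$ it has a fixed point, and we call $u_n$ the resulting solution.

We have $\|u_n(t)\|\lesssim n^{1/2}t^{-1/2}L^{-1}$, and hence $[u_n]_t^2\lesssim n/L(t)$. In particular $u_n\in L^2((0,t_n)\times\R)$. By \eqref{bil2} and \eqref{L1},
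\[
\|u_n(t)-S(t)\phi\|_{E^\sigma}\lesssim n\,\ell(t)^{\sigma-1/2}.
\]
This proves continuity at $t=0$ in $E^\sigma$ when $\sigma<1/2$.

\medskip\noindent
5. \emph{The limit $n\to\infty$.} Below, $o(1)$ denotes a term that tends to $0$ in $E^{1/2}$, uniformly for $0<t\le t_n$. By \eqref{bil2}, $\|B(w,w)\|_{E^{1/2}}\lesssim\ell L^{-5/3}\lesssim n^{-2/3}$. So \eqref{repr} and \eqref{R3} give
\[
u_n(t)=\phi+W(t)+o(1),\qquad W=\sum_ja_jG_j .
\]
Let $P$ be the Fourier projection onto $|\xi|\le1/d$, and put $\theta(t)=\lambda/L(t)\in(0,1]$. By \eqref{quant},
\[
PW=-\frac\theta2PS(t)F'-\frac\theta2PS(t)h''+\sum_j\alpha_jPG_j .
\]
Here $\|PS(t)h''\|_{E^{1/2}}\lesssim(n\log n)^{1/2}\|h\|\to0$. Also $\|PG_j\|_{E^{1/2}}\lesssim\log n$ and $\sum_j|\alpha_j|\lesssim n^{-1/4}$. Therefore
\begin{equation}\label{asym}
u_n(t)=\phi-\tfrac12\theta(t)F'+(1-P)W(t)+o(1).
\end{equation}

For the high frequencies we use the classical large sieve inequality
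\[
\int_{-N}^N\Bigl|\sum_ja_je^{-ix_j\xi}\Bigr|^2d\xi\le CN\sum_ja_j^2,\qquad N\ge1/d.
\]
To prove it, bound $\mathbf 1_{[-N,N]}$ by a multiple of $\bigl(\sin(\xi/2N)/(\xi/2N)\bigr)^2$ and expand the square. The Fourier transform of this weight is $2\pi N(1-N|x|)_+$, so the off-diagonal terms vanish. Summing over dyadic shells and using \eqref{symb}, we find for $\sigma\in\{0,1/2\}$ that
\begin{align*}
\|(1-P)W(t)\|_{E^\sigma}^2&\le C\sum_{N=2^k/d,\ k\ge1}\log^{2\sigma}(e+N)\,e^{-ctN^3}\sum_ja_j^2\\
&\le C\,n\,\ell(t)^{1+2\sigma}L(t)^{-2},
\end{align*}
where $C$ depends only on $\mu$.

For $\sigma=1/2$ and $t=t_n$ the right side is $O(n^{-1}\log^4n)$. Since $\theta(t_n)=1$, \eqref{asym} gives \eqref{key1}. For $\sigma=0$, \eqref{L1} bounds the right side by $Cc_\mu^{-1}n/\lambda=Cc_\mu^{-1}\|F\|_{L^1}$. Then \eqref{asym} gives \eqref{key2}.
\end{proof}

\subsection{Arbitrary initial data}

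The term $\|F\|_{L^1}^{1/2}$ in \eqref{key2} may be large even when $F'$ is small. We remove it by adding $F$ in many small portions.

\begin{lema}\label{steer}
Let $s\le-3/2$, $\phi\in H^s$, $z\in H^\infty$ and $0<\eta\le1$. There are $\tilde z\in H^\infty$ and $\tau\in(0,\eta)$ such that
\begin{gather}
\|\tilde z-\phi\|_s\le\eta,\qquad
\sup_{0\le t\le\tau}\|\Phi_t\tilde z-\phi\|_s\le\|z-\phi\|_s+\eta,\label{st1}\\
\sup_{0\le t\le1}\|\Phi_{t+\tau}\tilde z-\Phi_tz\|_{E^{1/2}}\le\eta.\label{st2}
\end{gather}
\end{lema}

\begin{proof}
We use repeatedly that $\|\cdot\|_s\le\|\cdot\|_{-3/2}\le\|\cdot\|_{E^{1/2}}$. By Lemma \ref{dense} there is $F\in\mathcal F$ with $\|z+\frac12F'-\phi\|_s\le\eta/4$. Choose an integer $K$ such that
\[
C_0\|F/K\|_{L^1}^{1/2}+\|F'/K\|_{-3/2}\le\eta/4,
\]
and put $\delta=\eta/(4K)$. Starting from $z_0=z$, we construct $z_k\in H^\infty$ and $\tau_k\in(0,\delta)$, $1\le k\le K$, with
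\begin{gather}
\|z_k-z_{k-1}-\tfrac1{2K}F'\|_{-3/2}\le\delta,\label{a1}\\
\sup_{0\le t\le\tau_k}\|\Phi_tz_k-z_{k-1}\|_{-3/2}\le\eta/4+\delta,\label{a2}\\
\sup_{0\le t\le2}\|\Phi_{t+\tau_k}z_k-\Phi_tz_{k-1}\|_{E^{1/2}}\le\delta.\label{a3}
\end{gather}
Given $z_{k-1}$, apply Proposition \ref{key} to the datum $z_{k-1}+\frac1{2K}F'$ and the function $F/K$. Then $u_n(t_n)\to z_{k-1}$ in $E^{1/2}$. Set $z_k=u_n(t')$ and $\tau_k=t_n-t'$, where $0<t'<t_n$. If $n$ is large, then for every such $t'$ the bound \eqref{a2} follows from \eqref{key2}, and \eqref{a3} follows from Theorem \ref{gwp}. With $n$ fixed, \eqref{a1} holds for small $t'$, because $u_n$ is continuous at $0$ in $H^{-3/2}$.

Let $\tilde z=z_K$, $r_k=\sum_{k<j\le K}\tau_j$ and $\tau=r_0$. By \eqref{a1}, $z_k$ is within $\eta/4$ of $z+\frac k{2K}F'$ in $H^s$. This gives the first bound in \eqref{st1}. By convexity of the norm it also gives
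\begin{equation}\label{a4}
\|z_k-\phi\|_s\le\|z-\phi\|_s+\eta/2,\qquad0\le k\le K.
\end{equation}
Adding the inequalities \eqref{a3} with indices $k+1,\dots,K$, we get
\begin{equation}\label{a5}
\|\Phi_t\tilde z-\Phi_{t-r_k}z_k\|_{E^{1/2}}\le(K-k)\delta,\qquad r_k\le t\le2 .
\end{equation}
The case $k=0$ implies \eqref{st2}. If $k\ge1$ and $r_k\le t\le r_{k-1}$, then \eqref{a5} and \eqref{a2} give $\|\Phi_t\tilde z-z_{k-1}\|_s\le\eta/2$. With \eqref{a4}, this proves the second bound in \eqref{st1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
It suffices to find, for each $\epsilon\in(0,1)$, a solution $u$ in $X$ with datum $\phi$ and a time $t_*\in(0,\epsilon)$ such that
\begin{equation}\label{goal}
\|u(t_*)-\psi\|_{E^{1/2}}\le2\epsilon .
\end{equation}
Indeed, this gives global solutions with $u_n(t_n)\to\psi$. Then $u_n(t)=\Phi_{t-t_n}u_n(t_n)\to\Phi_t\psi$ by joint continuity. If $\psi\ne\phi$, no solution on $[0,T]$ can occur infinitely often among the $u_n$, since each one tends to $\phi$ as $t\to0$. So there are infinitely many solutions.

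In case (b), Lemma \ref{dense} gives $F\in\mathcal F$ with $\|\phi-\frac12F'-\psi\|_{E^{1/2}}\le\epsilon$. Proposition \ref{key} then yields \eqref{goal}, with $u$ square integrable.

In case (a), choose $z_0\in H^\infty$ with $\|z_0-\psi\|_{E^{1/2}}\le\epsilon$, and put $\eta_k=2^{-k}\epsilon$. For $k\ge1$ let $z_k$ and $\tau_k$ be given by Lemma \ref{steer} with $z=z_{k-1}$ and $\eta=\eta_k$. Define
\[
T_k=\sum_{j>k}\tau_j,\qquad v_k(t)=\Phi_{t-T_k}z_k\quad(t\ge T_k).
\]
Then $0<T_0<\epsilon$ and $T_k$ decreases to $0$. By \eqref{st2}, $\|v_{k+1}(t)-v_k(t)\|_{E^{1/2}}\le\eta_{k+1}$ on $[T_k,1]$. Hence $v_k$ converges, locally uniformly in $t$, to some $u\in C((0,1];E^{1/2})$, and
\begin{equation}\label{uv}
\|u(t)-v_k(t)\|_{E^{1/2}}\le\eta_k,\qquad T_k\le t\le1.
\end{equation}
By continuity of the flow, $u(t)=\Phi_{t-t'}u(t')$ for $0<t'<t\le1$. So $u$ solves the equation for $t>0$ and belongs to $C((0,1];H^\infty)$. The case $k=0$ of \eqref{uv} gives \eqref{goal} with $t_*=T_0$. Finally, for $k\ge1$ and $T_{k+1}\le t\le T_k$, \eqref{uv} and \eqref{st1} give
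\[
\|u(t)-\phi\|_s\le\eta_{k+1}+\|v_{k+1}(t)-\phi\|_s\le2\eta_{k+1}+\|z_k-\phi\|_s\le2\eta_k .
\]
Thus $u(t)\to\phi$ in $H^s$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
Choose $\tilde\phi_n\in H^\infty$ converging to $\phi$ in $X$. By Theorem \ref{wild}(b), there are a solution $u$ in $X$ with datum $\tilde\phi_n$ and a time $t_*<1/n$ with $\|u(t_*)-\psi\|_{E^{1/2}}<1/n$. Take $t'\in(0,t_*)$ with $\|u(t')-\tilde\phi_n\|_X<1/n$, and set $\phi_n=u(t')$, $\tau_n=t_*-t'$. This proves the first assertion.

Since $\liminf\|\Phi_{\tau_n}\phi_n\|_r\ge\|\psi\|_r$ and $\psi$ is arbitrary, norm inflation follows. For $t>0$ we have $\Phi_t\phi_n\to\Phi_t\psi$. This limit depends on $\psi$, because the derivative of $\Phi_t$ at $0$ is $S(t)\ne0$. So $\Phi_t$ has no limit at $\phi$.
\end{proof}

\section{Proof of Theorem \ref{nonex}}

\subsection{A necessary condition on the data}

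Fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. We consider the localized first moments
\[
\Lambda_k(\phi)=\langle\phi,\,x\chi(2^kx)\rangle .
\]

\begin{prop}\label{necessary}
There is a constant $A>0$, depending only on $\mu$ and $\chi$, with the following property. If \eqref{npbo} has a distributional solution $u\in L^2((0,T)\times\R)$, then
\[
\min_{K\le k\le2K}\Lambda_k(\phi)\le A/K\qquad\text{for all large }K.
\]
\end{prop}

\begin{proof}
Decrease $T$ so that $\iint u^2\le1$, and extend $u$ by zero for $t>T$. For $j\in\mathbb Z$ put
\[
Q_j=(0,8^{-j})\times(-2^{-j},2^{-j}),\qquad e_j=\iint_{Q_j\setminus Q_{j+1}}u^2,
\]
and let
\[
m_k=\sum_{j\ge k}e_j,\qquad \tilde e_k=\sum_{j\in\mathbb Z}2^{-|j-k|}e_j\le1 .
\]
Let $k$ be large and $r=2^{-k}$. Testing the equation against $\zeta=x\chi(x/r)\chi(t/r^3)$ gives
\begin{equation}\label{weak}
\Lambda_k(\phi)+\frac12\iint u^2\zeta_x=-\iint uH,\qquad H=\zeta_t+b(-D)\zeta,
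\end{equation}
where $b(-D)$ is the Fourier multiplier $b(-\xi)$. Since $\zeta$ is odd in $x$, we have $\widehat\zeta(t,0)=0$. Hence $\partial_\xi(b(-\xi)\widehat\zeta)$ is continuous at $\xi=0$. By \eqref{symb} and scaling, $\|\widehat H(t)\|_{L^1}\lesssim r^{-2}$ and $\|\partial_\xi^2\widehat H(t)\|_{L^1}\lesssim1$. Therefore
\[
|H(t,x)|\lesssim(r^2+x^2)^{-1}\mathbf 1_{\{t<2r^3\}}.
\]
For $j\ge k-1$ this gives $\|H\|_{L^2(Q_j)}\lesssim2^{-2(j-k)}$. For $j\le k-2$, the points of $Q_j\setminus Q_{j+1}$ with $t<2r^3$ satisfy $|x|\ge2^{-j-1}$, so $\|H\|_{L^2(Q_j\setminus Q_{j+1})}\lesssim2^{-3(k-j)/2}$. It follows that
\[
\iint|uH|\lesssim\sum_j2^{-|j-k|}e_j^{1/2}\lesssim\tilde e_k^{1/2}.
\]
The function $\zeta_x$ is bounded uniformly in $k$, equals $1$ on $Q_k$, and vanishes outside $Q_{k-1}$ for $t>0$. Since $e_{k-1}\le2\tilde e_k\le2\tilde e_k^{1/2}$, \eqref{weak} yields
\begin{equation}\label{mom}
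\Lambda_k(\phi)+\tfrac12m_k\le C\tilde e_k^{1/2}.
\end{equation}

Let $\delta=\min_{K\le k\le2K}\Lambda_k(\phi)$. We may assume $\delta>0$. Put $y_k=\delta+\sum_{i\ge k}\tilde e_i$. Exchanging the order of summation gives $\sum_{i\ge k}\tilde e_i\le3m_k+2\tilde e_k$. So \eqref{mom} implies, for a suitable constant $A$,
\[
y_k^2\le A\tilde e_k=A(y_k-y_{k+1}),\qquad K\le k\le2K .
\]
As $0<y_{k+1}\le y_k$, we obtain $1/y_{k+1}-1/y_k\ge1/A$. Summing over $K\le k<2K$ gives $1/\delta\ge1/y_{2K}\ge K/A$.
\end{proof}

\subsection{Square integrability up to the initial time}

\begin{prop}\label{square}
Let $\sigma>0$. Every solution in $E^\sigma$ on $[0,T]$ belongs to $L^2((0,T)\times\R)$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $\sup_{t\le T}\|u(t)\|_{E^\sigma}$.

\medskip\noindent
1. \emph{We have $t^{1/2}\|u(t)\|\to0$ as $t\to0$.} We follow Nash's argument \cite{N}. The solution is smooth for $t>0$, and $y(t)=\|u(t)\|^2$ satisfies
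\[
y'=\frac\mu\pi\int(|\xi|-|\xi|^3)|\widehat u|^2\,d\xi\le-c\|u\|_{3/2}^2+C .
\]
Let $\epsilon>0$. Since $\sigma>0$, there is $N$ such that the part of $u(t)$ with frequencies $|\xi|>N$ has $H^{-3/2}$ norm at most $\epsilon$ for all $t$. By interpolation, $y\le C_\epsilon+\epsilon\|u\|_{3/2}$. Hence $y'\le-ay^2+C'_\epsilon$ with $a=c/(2\epsilon^2)$. We compare $y$ with the supersolution $(a(t-t'))^{-1}+(C'_\epsilon/a)^{1/2}$ and let $t'\to0$. This gives $\limsup_{t\to0}ty(t)\le2\epsilon^2/c$, and the claim follows.

\medskip\noindent
2. \emph{The time integral of $u^2$ does not concentrate.} Let $t_1$ be small, and put
\[
t_0=t_1^2,\qquad\ell_1=\ell(t_1),\qquad V(x)=\int_{t_0}^{t_1}u(\tau,x)^2\,d\tau\ge0 .
\]
By Step 1, $|\widehat V|\le\|V\|_{L^1}\lesssim\ell_1$. Duhamel's formula on $[t_0,t_1]$ and \eqref{symb} give
\[
|\xi||\widehat V(\xi)|\lesssim|\widehat u(t_1,\xi)|+|\widehat u(t_0,\xi)|+|\xi|\,t_1\langle\xi\rangle^3\ell_1 .
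\]
For $|\xi|\le t_1^{-1/6}$ the last term is at most $C|\xi|t_1^{1/2}\ell_1$. So the integral of $\omega_\sigma^2\xi^2|\widehat V|^2$ over this range is $O(1)$. In particular,
\begin{equation}\label{mid}
\int_{t_1^{-1/36}\le|\xi|\le t_1^{-1/6}}|\widehat V(\xi)|^2\frac{d\xi}{|\xi|}\lesssim\ell_1^{-2\sigma}.
\end{equation}
Consider
\[
\Theta(r)=r\int e^{-2r|\xi|}|\widehat V(\xi)|^2\,d\xi=\iint\frac{4r^2}{4r^2+(x-x')^2}V(x)V(x')\,dx\,dx'.
\]
Because $V\ge0$, the function $\Theta$ is nondecreasing. With $r_1=t_1^{1/9}$ and $r_2=t_1^{1/18}$ we get
\[
\ell_1\Theta(r_1)\lesssim\int_{r_1}^{r_2}\Theta(r)\frac{dr}r\le\int\min\Bigl\{r_2,\frac{e^{-2r_1|\xi|}}{|\xi|}\Bigr\}|\widehat V(\xi)|^2\,d\xi .
\]
Each of the regions $|\xi|<t_1^{-1/36}$ and $|\xi|>t_1^{-1/6}$ contributes $O(t_1^{1/36}\ell_1^2)$. The remaining region is covered by \eqref{mid}. Thus
\begin{equation}\label{theta}
\Theta(r)\lesssim\ell_1^{-1-2\sigma},\qquad0<r\le t_1^{1/9}.
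\end{equation}

\medskip\noindent
3. \emph{Conclusion.} For $t\in(t_0,t_1)$ we use Duhamel's formula from $t_0$. By Lemma \ref{kernel}, the part of the integral with $\tau\le t/2$ is bounded pointwise by $C(t^{2/3}+x^2)^{-1}*V$. The Fourier transform of $(r^2+x^2)^{-1}$ is $\pi r^{-1}e^{-r|\xi|}$. So this part has $L^2$ norm at most $Ct^{-1/2}\Theta(t^{1/3})^{1/2}$. Put $\kappa=\sup_{0<\tau\le t_1}\tau^{1/2}\|u(\tau)\|$. By \eqref{theta},
\[
\|u(t)\|\lesssim\|S(t-t_0)u(t_0)\|+t^{-1/2}\ell_1^{-1/2-\sigma}
+\kappa\int_{\max\{t_0,t/2\}}^t\frac{\|u(\tau)\|}{(t-\tau)^{1/2}\tau^{1/2}}\,d\tau .
\]
We take norms in $L^2(t_0,t_1)$. The first term contributes $O(\ell_1^{-\sigma})$ by Lemma \ref{linear}. So does the second, since $\log(t_1/t_0)\le\ell_1$. By Schur's test, the third contributes at most $C\kappa\|u\|_{L^2((t_0,t_1)\times\R)}$. This quantity is finite, and by Step 1 it can be absorbed when $t_1$ is small. Hence
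\[
\int_{t_1^2}^{t_1}\|u(t)\|^2\,dt\lesssim\ell(t_1)^{-2\sigma}.
\]
We take $t_1=\exp(-2^p)$ and sum over all large integers $p$. The series converges because $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
With $A$ as in Proposition \ref{necessary}, let
\[
O_K=\{\phi\in E^\sigma:\ \Lambda_k(\phi)>A/K\ \text{for }K\le k\le2K\},\qquad
\mathcal N=\bigcap_{K_0\ge1}\ \bigcup_{K\ge K_0}O_K .
\]
Each $O_K$ is open. For $\phi\in\mathcal N$, assertion (i) follows from Proposition \ref{necessary}. Assertion (ii) then follows from Proposition \ref{square}. By Baire's theorem, it remains to show that each union $\bigcup_{K\ge K_0}O_K$ is dense.

Take $\rho\in C_c^\infty((-1,1))$ with $\int\rho=1$, and put $\rho_K(x)=4^K\rho(4^Kx)$. Integration by parts gives $\Lambda_k(-\rho_K')=1$ for $k\le2K$. Lemma \ref{split} with $t=64^{-K}$ gives $\|\rho_K'\|_{E^\sigma}\lesssim K^{\sigma+1/2}$. If $\phi_0\in L^2$, then $|\Lambda_k(\phi_0)|\lesssim2^{-3k/2}\|\phi_0\|$. Hence
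\[
\phi_0-\frac{2A}K\rho_K'\in O_K\qquad\text{for all large }K.
\]
The distance from this function to $\phi_0$ in $E^\sigma$ is $O(K^{\sigma-1/2})$, which tends to $0$ because $\sigma<1/2$. Since $L^2$ is dense in $E^\sigma$, the proof is complete.
\end{proof}

\begin{rem}
Proposition \ref{square} is false for $\sigma=0$. By Theorems \ref{wild}(a) and \ref{nonex}(i), a generic datum in $H^{-3/2}$ has infinitely many solutions in $H^{-3/2}$, and none of them is square integrable near $t=0$.
\end{rem}

\end{document}
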